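\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{defn}{Definition}
\newtheorem{lmma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newenvironment{prf}{\noindent\textsl{Proof\\ }}{\hfill\rule{1ex}{1.5ex}\vskip2ex}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\title{Which Intermediate Jacobians of Complete Intersections\\ are Factors of Prym Varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Six types of complete intersections of odd dimension at least three have an
intermediate Jacobian which is a nonzero abelian variety. For three of them
it is known to be a Jacobian or a Prym variety. We show that for a very
general member of the other three, it is not even a direct factor of a
product of Jacobians and Pryms. In fact every curve on it has class
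divisible by six times the minimal class. The proof degenerates to a cubic
fivefold with $33$ nodes. Its vanishing cycles yield the unimodular system
of the graph $K_{3,5}$, to which we apply a theorem of Engel, de Gaay
Fortman and Schreieder at the primes $2$ and $3$.
\end{abstract}

\section{Introduction and History}

We work over $\C$. Consider the smooth complete intersections of odd
dimension at least $3$ whose middle cohomology has Hodge level one. By
\cite{De} and \cite{Ra} they are the intersections of two or three quadrics,
the cubic threefold, the quartic threefold, the intersection of a quadric
and a cubic in $\PP^5$, and the cubic fivefold. For each of them the
intermediate Jacobian $(J(X),\theta)$ is a principally polarized abelian
variety. If its dimension is $g$, we call $\theta^{g-1}/(g-1)!$ the
\textbf{minimal class}. Our result is the following.

\begin{thm}\label{main}
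Let $X$ be a very general complete intersection of one of these types.
\begin{enumerate}
\item $J(X)$ is a direct factor of a product of Jacobians and Prym varieties
if and only if $X$ is a cubic threefold or an intersection of two or three
quadrics.
\item If $X$ is a quartic threefold, an intersection of a quadric and a cubic
in $\PP^5$, or a cubic fivefold, then the class of every curve in $J(X)$ is
a multiple of $6$ times the minimal class.
\item If $X$ is a cubic fivefold, then $60$ times the minimal class is
algebraic.
\end{enumerate}
\end{thm}

The direct factor in (1) need not respect the polarizations. The statement
remains true if we allow isogenies of degree prime to $3$.

The positive half of (1) is classical. Reid \cite{Re} found a hyperelliptic
Jacobian for two quadrics. Mumford found a Prym variety for the cubic
threefold (see \cite{CG}), and Beauville \cite{Be} found one for three
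quadrics. Theorem \ref{main} says that their list is complete.

Gwena \cite{Gw} uses the Prym description to reprove the nonrationality of
the generic cubic threefold. He lets the cubic acquire ten nodes and finds a
unimodular system which no degeneration of curves can produce. That argument
excludes products of Jacobians with their polarizations, but it does not
exclude direct factors of them.

Engel, de Gaay Fortman and Schreieder \cite{EFS} removed this limitation.
They show that the unimodular system restricts the classes of all curves on
the very general fiber. With Gwena's degeneration and the prime $2$, they
deduce that a very general cubic threefold is not stably rational. They also
show that the graph $K_{3,5}$ gives an obstruction at the prime $3$
(\cite{EFS}, Proposition 8.11). Odd primes are studied further in
\cite{EFS2} and \cite{ES}, for the very general principally polarized abelian
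variety.

Twice the minimal class is algebraic on every Prym variety, so our problem
needs an odd prime. In the moduli space of all abelian varieties every
unimodular system is available. Here we have only the systems which complete
intersections supply. The new step is to find $K_{3,5}$ among them, with its
integral structure. We also give a short proof by hand of the combinatorial
obstruction. The passage from algebraic curves to combinatorics is taken
from \cite{EFS}.

Two questions are left unanswered. We do not decide whether very general
cubics of dimension at least four are stably rational. And for the cubic
fivefold we show only that the least algebraic multiple of the minimal class
is $6$, $12$, $30$ or $60$.

Section \ref{deg} collects the facts on degenerations that we use. Section
\ref{uni} treats unimodular systems and the graphs $K_{3,q}$. Section
\ref{five} relates nodal cubic fivefolds to the two Fano threefolds and
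introduces the fivefold with $33$ nodes. In Section \ref{proof} we compute
its vanishing cycles and deduce Theorem \ref{main}.

\section{Degeneration results}\label{deg}

Throughout, $p$ is a prime.

\subsection{Jacobians and Pryms}

\begin{defn}
An abelian variety $A$ is \textbf{$p$-split} if multiplication by some integer
prime to $p$ on $A$ factors through a product of Jacobians of smooth
projective curves.
\end{defn}

This property passes to products and to direct factors, and is preserved by
isogenies of degree prime to $p$. Let $P$ be the Prym variety of an
involution $\iota$ of a smooth curve $C$. The inclusion $P\subset JC$ followed
by $1-\iota$ is multiplication by $2$, so $P$ is $p$-split for every odd $p$.
The generalized Pryms of \cite{Be} differ from such varieties by isogenies of
$2$-power degree, so the same holds for them.

The next lemma is due to Beckmann--de Gaay Fortman \cite{BF} and Voisin
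\cite{Vo}.

\begin{lmma}\label{equiv}
Let $(A,\theta)$ be principally polarized, with minimal class $w$. The
following are equivalent:
(a) $A$ is $p$-split;
(b) $mw$ is algebraic for some $m$ prime to $p$;
(c) $mw$ is the class of an effective curve for some $m$ prime to $p$.
\end{lmma}

\begin{prf}
Suppose multiplication by $m$ factors through $i:A\to B$, with $B$ a product
of Jacobians. Integral Hodge classes of curves on $B$ are algebraic by
\cite{BF}. Hence $i_*w$ is algebraic, and so is its image $m^2w$ on $A$. This
gives (a)$\Rightarrow$(b).

Every irreducible curve in $A$ is a component of a complete intersection of
divisors of class $n\theta$, for $n$ large and divisible by $p$. Adding such
complete intersections makes a cycle effective and does not change $m$ modulo
$p$. This gives (b)$\Rightarrow$(c).

Finally let $f:C\to A$ represent $mw$, with $C$ smooth and possibly
disconnected. The composite of $f^*:A\cong A^\vee\to JC$ with $f_*:JC\to A$ is
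$\pm m$. This gives (c)$\Rightarrow$(a).
\end{prf}

\begin{lmma}\label{spec}
Let $\mathcal A\to B$ be an abelian scheme over an irreducible variety.
Either its very general fiber is not $p$-split, or all its fibers are. In the
second case, if $B$ is a curve, the abelian part of the semistable limit at
any puncture is also $p$-split.
\end{lmma}

\begin{prf}
Curves and homomorphisms are parametrized by countably many varieties. So
either the very general fiber is not $p$-split, or a factorization
$A\to\prod JC_i\to A$ of some $m$ prime to $p$ exists over a finite extension
$K$ of $\C(B)$. In the second case choose a discrete valuation of $K$
centered at the given point or puncture. Enlarge $K$ so that $A$ and the
$C_i$ have semistable reduction. The homomorphisms extend to N\'eron models,
and induce homomorphisms of the abelian parts of the special fibers, with
composite $m$. For $JC_i$ the abelian part is the product of the Jacobians of
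the normalized components of the limit curve. Such a factorization over an
extension of $\C$ specializes to one over $\C$.
\end{prf}

\subsection{Nodal limits}\label{nodal}

Let $X$ be a complete intersection of one of our six types, of dimension $n$,
whose singularities are nodes. Let $\widetilde X$ be the blowup of the nodes.
We write $J(X)$ for the intermediate Jacobian of
$H^n(\widetilde X,\Z)/\mbox{torsion}$.

Let $X_t$ be a nearby smoothing, and let $\Lambda\subset H^n(X_t,\Z)$ be the
saturation of the span of the vanishing cycles. Put
$X^\circ=X\setminus\mathrm{Sing}\,X$. By the vanishing cycle sequence,
$H^n_c(X^\circ,\Z)$ maps onto $\Lambda^\perp$. It also maps onto
$H^n(\widetilde X,\Z)$, because the exceptional quadrics have no odd
cohomology. Both maps preserve cup products. Dividing by the radicals gives
\begin{equation}\label{perp}
H^n(\widetilde X,\Z)/\mbox{torsion}\ \cong\ \Lambda^\perp/\Lambda .
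\end{equation}
This is an isomorphism of Hodge structures when the right side is viewed as
the weight $n$ part of the limit. So $J(X)$ is the abelian part of the limit
of $J(X_t)$, and it is principally polarized.

The same holds if some nodes persist on $X_t$: after a base change they form
disjoint sections, which we blow up first. Lemma \ref{spec} now gives:

\begin{lmma}\label{nodes}
Let $\{X_t\}$ be a family of such nodal or smooth complete intersections over
an irreducible smooth curve. If $J(X_t)$ is $p$-split for general $t$, then it
is $p$-split for every $t$.
\end{lmma}

\section{Unimodular systems}\label{uni}

\begin{defn}
Let $U$ be a lattice. A finite family $(y_s)_{s\in S}$ generating $U^*$ is a
\textbf{unimodular system} if each of its subfamilies generates a saturated
sublattice.
\end{defn}

Let $B$ be a smooth quasi-projective variety, and let $B^*$ be the complement
of a simple normal crossing divisor. Suppose that this divisor meets a
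polydisc $\Delta^S\subset B$ in the coordinate hyperplanes. Consider a family
of principally polarized abelian varieties $A_t$ over $B^*$, of dimension
$\mathrm{rank}\,U$. It is a \textbf{matroidal family} for $(y_s)$ if the
following holds. The monodromy about the $s$-th hyperplane is a positive
power of the transvection in a vanishing cycle, and these vanishing cycles,
viewed as linear forms on $U=\mathrm{gr}^W_0H_1(A_t,\Z)$, are the $y_s$.

For an edge $e$ of an oriented graph $G$, let $x_e$ be the coefficient of $e$,
viewed as a linear form on $H_1(G)$. We write $U_{(p)}=U\otimes\Z_{(p)}$.

\begin{thm}[\cite{EFS}, Theorem 1.8]\label{efs}
Suppose that a very general fiber of a matroidal family for $(y_s)$ contains
an effective curve whose class is a multiple prime to $p$ of the minimal
class. Then there are a graph $G$, a decomposition
$H_1(G,\Z_{(p)})=U_{(p)}\oplus U'$, and integers $d\ge1$ and $a_{se}\ge0$ with
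the following property. For each $s$, the decomposition is orthogonal for
$Q_s=\sum_e a_{se}x_e^2$, and $Q_s$ restricts to $d\,y_s^2$ on $U_{(p)}$.
\end{thm}

The system we need is that of the complete bipartite graph $K_{3,q}$. Here $U$
is the lattice of $3\times q$ integer matrices of the form $(a_i+c_b)$, and
$y_{ib}$ is the $(i,b)$ entry. The rank is $q+2$. The linear relations among
the $y_{ib}$ are the $3\times q$ matrices whose rows and columns sum to zero.

For $p=2,3$ the next lemma is contained in \cite{EFS}. Obstructions at all
primes were first obtained in \cite{ES}.

\begin{lmma}\label{k3q}
If $q\ge 2p-1$, the very general fiber of a matroidal family for $K_{3,q}$ is
not $p$-split.
\end{lmma}

\begin{prf}
Suppose it is $p$-split. By Lemma \ref{equiv} we have the data of Theorem
\ref{efs}. Let $\pi$ be the projection onto $U_{(p)}$ along $U'$.

\textsl{Step 1.} Let $E_s$ be the set of edges with $a_{se}>0$ and
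$x_e|_U\ne0$. Since the $a_{se}$ are nonnegative, each $e\in E_s$ satisfies
$x_e|_U=c_ey_s$. We have $c_e\in\Z_{(p)}$ because $y_s$ is primitive. The $y_s$
are pairwise nonproportional, so the sets $E_s$ are disjoint. Orthogonality
gives
$$\sum_{e\in E_s}a_{se}c_ex_e(z)=d\,y_s(\pi z)\qquad
(z\in H_1(G,\Z_{(p)})).$$
Hence the class $y_s\circ\pi\in H^1(G,\Z_{(p)})$ vanishes on the subgraph
obtained by deleting $E_s$. It is therefore represented by a cochain $(n_e)$
with values in $\Z_{(p)}$ and support in $E_s$. Evaluating on $U$ gives
$\sum_{e\in E_s}n_ec_e=1$.

Let $R$ be the module of relations $\sum\ell_sy_s=0$ over $\Z_{(p)}$. We regard
the $\ell_s$ as linear forms on $R$. For each relation, the cochain which is
$n_e\ell_s$ on $E_s$, and zero on the remaining edges, is a coboundary. So
there are linear forms $w_v$ on $R$, one for each vertex $v$, such that this
cochain is $e\mapsto w_{e^+}-w_{e^-}$. Here $e^+$ and $e^-$ are the two ends of
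$e$.

Every $u\in U$ is a cycle on $G$, so
$$\sum_e x_e(u)\,(w_{e^+}^p-w_{e^-}^p)=0.$$
For $e\in E_s$ the bracket is $n_e^p\ell_s^p$ plus a multiple of $p\ell_s$. Also
$\sum_{e\in E_s}c_en_e^p\equiv1\pmod p$. We obtain polynomials $\beta_s$ on $R$,
with coefficients in $\Z_{(p)}$, such that
\begin{equation}\label{frob}
\sum_s(\ell_s^p+p\,\ell_s\beta_s)\,y_s=0 .
\end{equation}

\textsl{Step 2.} Equation (\ref{frob}) says that the matrix
$(\ell_{ib}^p+p\,\ell_{ib}\beta_{ib})$ has zero row and column sums. We divide
each of these sums by $p$ and reduce modulo $p$.

Let $\mathfrak a_b=(\ell_{1b},\ell_{2b})$. Since
$\ell_{3b}=-\ell_{1b}-\ell_{2b}$, the $b$-th column gives
$$\ell_{1b}(\beta_{1b}-\beta_{3b})+\ell_{2b}(\beta_{2b}-\beta_{3b})
\in\mathfrak a_b^2 .$$
The forms $\ell_{1b},\ell_{2b}$ are independent modulo $p$. It follows that
$\beta_{1b}-\beta_{2b}\in\mathfrak a_b$.

Now substitute $\ell_{1b}=z_b$ and $\ell_{2b}=tz_b$, working in the domain
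$\F_p[t,z_1,\ldots,z_q]/(\sum z_b)$. Then $\beta_{1b}-\beta_{2b}$ becomes a
multiple of $z_b$. Put $P=\frac1p\bigl(\sum z_b^p-(\sum z_b)^p\bigr)$. The first
two rows give
$$P+\sum_b z_b\beta_{1b}=0,\qquad t^{p-1}P+\sum_b z_b\beta_{2b}=0 .$$
Subtract and set $t=0$. We find
$P\in(\sum z_b,\,z_1^2,\ldots,z_q^2)\subset\F_p[z_1,\ldots,z_q]$.

\textsl{Step 3.} Set $z_b=0$ for $b>2p-1$. Let $\lambda$ be the linear
functional which adds the coefficients of the squarefree monomials of degree
$p$. A squarefree monomial of degree $p-1$ omits exactly $p$ variables, so
$\lambda$ vanishes on the ideal above. But
$$\lambda(P)=-(p-1)!\binom{2p-1}{p}\equiv1\pmod p ,$$
a contradiction.
\end{prf}

\section{Cubic Fivefolds and Fano Threefolds}\label{five}

\subsection{Smooth Cubic Fivefolds}

For a smooth cubic fivefold $X$ we have $\dim J(X)=21$. If $X$ is general,
its planes form a smooth irreducible surface $\Phi$ (\cite{Co}). The Pl\"ucker
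class $\sigma$ satisfies $\sigma^2=2835$ (\cite{DM}). Let
$\alpha:\Phi\to J(X)$ be the Abel--Jacobi map. The following standard
computation parallels the one for lines in \cite{CG}.

\begin{lmma}\label{sixty}
There is a divisor class $a$ on $\Phi$ with $a\cdot\alpha^*\theta=60\cdot21$.
\end{lmma}

\begin{prf}
Let $\Pi\subset\Phi\times X$ be the universal plane, $\rho$ the projection to
$\Phi$, and $h$ the hyperplane class. The K\"unneth decomposition of $[\Pi]$ is
$$[\Pi]=1\otimes\tfrac13h^3+\eta+a\otimes h^2+a'\otimes h,\qquad
\eta\in H^1(\Phi)\otimes H^5(X).$$
The class $a$ is integral, and $3a=\rho_*([\Pi]h^3)=\sigma$. So $a$ is a divisor
class with $a^2=315$. Squaring gives
$\rho_*[\Pi]^2=2a\pm2\alpha^*\theta$.

On the other hand, the normal bundle $N$ of $\Pi$ is the kernel of a
surjection $Q(1)\to\mathcal O(3)$, where $Q$ is the tautological quotient
bundle of rank $4$. Hence $c_3(N)=-5h^3+3\sigma h^2$, up to terms of degree
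less than $2$ in $h$. So $\rho_*[\Pi]^2=-2\sigma=-6a$. As $a$ is ample and
$\alpha^*\theta$ is nef, we get $\alpha^*\theta=4a$ numerically. Finally
$4\cdot315=60\cdot21$.
\end{prf}

\subsection{Fivefolds with Two Nodes}\label{two}

A cubic fivefold which is singular at two points has an equation
$$X':\quad x_0x_1\ell+x_0q_0+x_1q_1+c=0,$$
where $\ell,q_0,q_1,c$ are forms of degrees $1,2,2,3$ in $x_2,\ldots,x_6$. We
attach to it the threefolds
$$Y=\{x_1\ell+q_0=x_1q_1+c=0\}\subset\PP^5,\qquad
Z=\{q_0q_1=\ell c\}\subset\PP^4 .$$
For general forms, $X'$ has two nodes, $Y$ has one node, and $Z$ has the twelve
nodes $\ell=q_0=q_1=c=0$. By Bertini's theorem there are no other
singularities.

\begin{lmma}\label{link}
For general forms, if one of $J(X')$, $J(Y)$, $J(Z)$ is $p$-split, then so are
the other two.
\end{lmma}

\begin{prf}
Eliminating $x_1$ gives a birational map from $Y$ to $Z$. By \cite{CG}, $J(Y)$
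and $J(Z)$ become isomorphic after each is multiplied by a product of
Jacobians.

Next, add to $c$ the term $tg$, where $g$ is a general cubic in
$x_1,\ldots,x_6$. For general $t$ this gives a cubic $X'_t$ with one node and a
smooth threefold $Y_t$. Projection from the node identifies
$\widetilde{X'_t}$ with the blowup of $\PP^5$ along $Y_t$. So
$J(X'_t)\cong J(Y_t)$ as families. Taking abelian parts of the limits, as in
Section \ref{nodal}, gives $J(X')\cong J(Y)$.
\end{prf}

\subsection{A Fivefold with 33 Nodes}\label{big}

We use a sum of polynomials in separate variables, in the manner of Chmutov
and Hirzebruch. Let
$$f(x,y)=xy(1-x-y).$$
Its critical points are the vertices $v_1,v_2,v_3$ of the triangle $f=0$ and
the centroid $o$, where $f=1/27$. All four are nondegenerate. Let
$X_0\subset\PP^6$ be the closure of
$$F=f(u_1)+f(u_2)-f(u_3)=0,\qquad u_1,u_2,u_3\in\C^2 .$$
The section at infinity is a smooth cubic fourfold. So the singular points of
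$X_0$ are the critical points of $F$ with value $0$. These are the $33$ nodes
$$(v_i,v_j,v_k),\qquad (o,v_j,o),\qquad (v_i,o,o).$$

\begin{lmma}\label{indep}
Near $X_0$, the discriminant in the space of cubics is a union of $33$ smooth
branches with normal crossings, one for each node.
\end{lmma}

\begin{prf}
Each node gives a smooth branch, whose tangent hyperplane consists of the
cubics through that node. So we must show that the nodes impose independent
conditions on cubics.

Affine functions on $\C^2$ take arbitrary values at $v_1,v_2,v_3$. Hence sums
of products $a(u_1)b(u_2)c(u_3)$ of affine functions take arbitrary values at
the first $27$ nodes. Let $\psi$ be a quadratic polynomial which is $0$ at the
$v_i$ and $1$ at $o$. The cubics $\psi(u_1)a(u_2)$ take arbitrary values at the
nodes $(o,v_j,o)$ and vanish at all the others. The cubics $a(u_1)\psi(u_2)$ do
the same for the nodes $(v_i,o,o)$.
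\end{prf}

To describe the vanishing cycles we recall some Picard--Lefschetz theory
(\cite{AGV}, Part I). Consider a polynomial in an even number of variables
whose top degree part has an isolated singularity. Suppose its critical
points are nondegenerate and its critical values are real. The cycles which
vanish along upward vertical rays form a basis of the middle homology of a
smooth affine fiber. The intersection form is $\pm(L-L^t)$, where $L$ is the
Seifert form. We normalize $L$ so that, for basis elements $e\ne e'$, we have
$L(e,e)=1$, and $L(e,e')=0$ unless $e$ has the greater critical value.

For a sum of polynomials in separate variables, the thimbles over vertical
rays are products of thimbles. The basis and the Seifert form are then the
tensor products of those of the summands. This is the theorem of
Sebastiani--Thom and Gabrielov.

The polynomial $f$ is the usual real morsification of the singularity $D_4$.
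Its vanishing cycles are $\delta_1,\delta_2,\delta_3$ at the vertices and
$\gamma$ at the centroid, and $\gamma\cdot\delta_i=\pm1$. With suitable
orientations,
$$L(\delta_i,\delta_i)=L(\gamma,\gamma)=L(\gamma,\delta_i)=1,$$
and $L$ vanishes on all other pairs of basis elements. For $-f$ the order of
the critical values is reversed, and with suitable orientations its Seifert
form is $L^t$. So the Seifert form of $F$ is
$$\mathbf L=L\otimes L\otimes L^t .$$

Let $X_\epsilon$ be the closure of a fiber of $F$ just above $0$. Put
$H=H_5(X_\epsilon,\Z)\cong H^5(X_\epsilon,\Z)$. The homology of the affine fiber
maps onto $H$, because the section at infinity has $H_3=0$. So $H$ is generated
by the $64$ tensors of basis elements. Up to one overall sign, which plays no
role, their intersection numbers are
\begin{equation}\label{int}
z\cdot z'=\mathbf L(z,z')-\mathbf L(z',z).
\end{equation}

\section{Proof of the Main Theorem}\label{proof}

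We first find the unimodular system.

\begin{thm}\label{system}
There is a family of cubic fivefolds with $14$ nodes whose intermediate
Jacobians form a matroidal family for $K_{3,5}$.
\end{thm}

We use $29$ of the nodes of $X_0$. Their vanishing cycles are
$$y_{ijk}=\delta_i\otimes\delta_j\otimes\delta_k,\qquad
y'=\gamma\otimes\delta_1\otimes\gamma,\qquad
y''=\delta_1\otimes\gamma\otimes\gamma .$$
Let $M\subset\Z^{27}$ be generated by the functions of $(i,j,k)$ which depend
on at most two of the indices. This is the kernel of
$(\Z^3)^{\otimes3}\to(\Z^3/\Z(1,1,1))^{\otimes3}$, so it has rank $19$.

\begin{lmma}\label{image}
The map $H\to\Z^{27}\oplus\Z^2$ given by intersection with these $29$ cycles
has image $M\oplus\Z^2$.
\end{lmma}

\begin{prf}
Let $z$ be a tensor of basis elements, and consider $z\cdot y_{ijk}$ as a
function of $(i,j,k)$. By (\ref{int}), it is zero if $z$ has no factor
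$\gamma$. If $z$ has a factor $\gamma$, it does not depend on the index in that
position. So it always lies in $M$. If $z$ has exactly one factor $\gamma$, it
is $\pm1$ times the characteristic function of a line parallel to a coordinate
axis. All such lines occur, and their characteristic functions generate $M$.
So the image of $H$ projects onto $M$.

Now put
$$z'=\sum_k\delta_2\otimes\gamma\otimes\delta_k
+\sum_j\delta_2\otimes\delta_j\otimes\gamma .$$
The first sum meets $y_{ijk}$ in $1$ if $i=2$ and in $0$ otherwise. The second
sum gives the negative of this. So $z'\cdot y_{ijk}=0$ for all $i,j,k$. We have
$z'\cdot y''=0$ because $L(\delta_1,\delta_2)=L(\delta_2,\delta_1)=0$. Finally
$\mathbf L(z',y')=0$ and $\mathbf L(y',z')=1$, so $z'\cdot y'=-1$.

Exchanging the first two tensor factors gives a class which meets $y''$ in
$-1$ and the other $28$ cycles in $0$. Hence the image contains $0\oplus\Z^2$.
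\end{prf}

\begin{prf}
[of Theorem \ref{system}]

Consider the function of $(j,k)$ given by
$$\varepsilon=\left(\begin{array}{rrr}1&1&0\\1&1&0\\0&0&-1\end{array}\right),$$
and let $T$ be its support, which has five elements. Let $S$ be the set of the
$15$ nodes $(v_i,v_j,v_k)$ with $(j,k)\in T$. Let $I$ consist of the other $14$
of our $29$ nodes. We will keep the nodes in $I$ and smooth those in $S$.

\textsl{The family.} By Lemma \ref{indep} there is a cubic $X_1$ near $X_0$ on
which exactly these $29$ nodes persist. Consider the variety of cubics with
$14$ marked nodes, at the point $(X_1,I)$. By the same lemma it is smooth
there, and the nodes in $S$ define $15$ branches with normal crossings. Take a
smooth transversal subvariety of dimension $15$. Let $B$ be an \'etale
neighborhood of the point in this subvariety, chosen so that the cubics with
a further singularity form a simple normal crossing divisor. Let $B^*$ be the
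complement of that divisor. Blowing up the marked nodes gives a smooth
projective family over $B^*$. Its intermediate Jacobians form a family of
principally polarized abelian varieties, which is algebraic by Borel's
theorem.

Let $\Lambda\subset H$ be the saturation of the span of the vanishing cycles of
$I$. By (\ref{perp}), the lattice of this family near $X_1$ is
$\Lambda^\perp/\Lambda$. The monodromy about the branch of $s\in S$ is the
transvection in the image of the vanishing cycle $y_s$. So
$\mathrm{gr}^W_0$ is the image $U$ of the map
$$\Lambda^\perp\to\Z^S,\qquad z\mapsto(z\cdot y_s)_{s\in S},$$
and the $y_s$ are the coordinate functions on $U$.

\textsl{The unimodular system.} By Lemma \ref{image}, $U$ is the group of
functions $u\in M$ supported on $\{1,2,3\}\times T$. A function $u$ lies in $M$
exactly when each difference $u(i,\cdot,\cdot)-u(3,\cdot,\cdot)$ has the form
$(j,k)\mapsto r_j+r'_k$. A function of this form which vanishes off $T$ has
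$r'_1=r'_2=-r_3$ and $r_1=r_2=-r'_3$. So the functions of this form supported on
$T$ are exactly the integer multiples of $\varepsilon$. Therefore $U$ consists
of the functions
$$u(i,b)=a_i\,\varepsilon(b)+c_b\qquad(b\in T),$$
with arbitrary integers $a_i$ and $c_b$. Reverse the orientations of the three
cycles $y_{i33}$. Then $U$ becomes the lattice of all $3\times5$ matrices
$(a_i+c_b)$. This is the system of $K_{3,5}$, of rank $7$.

The $29$ cycles span a lattice of rank $21$, by Lemma \ref{image}. Hence
$\Lambda$ has rank $21-7=14$, and the abelian varieties have dimension
$21-14=7$. This equals the rank of $U$, so the family is matroidal.
\end{prf}

We can now prove Theorem \ref{main}.

Let $p$ be $2$ or $3$. By Theorem \ref{system} and Lemma \ref{k3q}, there is a
cubic fivefold $X_2$ with $14$ nodes such that $J(X_2)$ is not $p$-split. Fix
two of its nodes. Join $X_2$ by a pencil to a general cubic singular at these
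two points. By Lemmas \ref{nodes} and \ref{spec}, $J(X')$ is not $p$-split for a
very general $X'$ as in Section \ref{two}. By Lemma \ref{link}, neither $J(Y)$
nor $J(Z)$ is $p$-split.

The varieties $X'$, $Y$ and $Z$ are nodal members of the three families in part
(2). Apply Lemma \ref{nodes} to a smoothing of each, and then apply Lemma
\ref{spec}. We conclude that for very general $X$ in any of these families,
$J(X)$ is neither $2$-split nor $3$-split.

A direct factor of a product of Jacobians and Pryms is $3$-split. So is any
abelian variety related to one by an isogeny of degree prime to $3$. Together
with \cite{Re}, \cite{CG} and \cite{Be}, this proves (1).

The monodromy group of each of the three families is Zariski dense in the
symplectic group (\cite{Be2}). So for very general $X$, every curve class on
$J(X)$ is an integer multiple $m$ of the minimal class. By Lemma \ref{equiv},
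both $2$ and $3$ divide $m$. This proves (2).

For a cubic fivefold, the minimal class has degree $21$ with respect to
$\theta$. So the algebraic class $\alpha_*a$ of Lemma \ref{sixty} is $60$ times
the minimal class. This proves (3). \hfill\rule{1ex}{1.5ex}

\end{document}
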